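\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{center}
\textbf{\Large Local minima in simple structure estimation\\ via oblique rotation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that oblique rotation can fail even when the loading matrix has a perfect simple structure and there is no sampling error. With $m\ge20$ uncorrelated and equally strong factors, the quartimin criterion has at least $2^{m-1}$ inequivalent local minimizers that are not global, and each of them reports a general factor that does not exist. Orthogonal rotation is known to have no such minimizers in this model. For large $m$, the phenomenon extends to the geomin criterion, and it occurs almost surely for quartimin when the factors are sampled from a second-order factor model. Arbitrarily weak factor correlations can create a local minimizer that misses half of the factors. Random starts are not a general remedy: when one cluster is dominant, the gradient flow loses that cluster with probability at least $1-\exp(-c\sqrt m)$. The prenet criterion with $\gamma>0$ behaves differently near the truth. It has no other local minimizer within a radius that does not depend on the number of factors, a property that both quartimin and geomin lack.
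\end{abstract}

\section{Introduction}
A factor analysis is usually interpreted after the loading matrix has been rotated toward a simple structure. Since factors are seldom known to be uncorrelated, the rotation is usually oblique. Two standard choices are the direct quartimin rotation (Carroll 1953; Jennrich and Sampson 1966), which is the usual form of direct oblimin, and the geomin rotation (Yates 1987; Browne 2001). The basic justification of quartimin is that its global minimizer recovers a perfect simple structure whenever one exists. Hirose and Terada (2016) built the prenet penalty on this property. They proved a consistency result for its global minimizer, and noted that their algorithm need not find that minimizer.

In practice, however, rotation is carried out by local descent (Jennrich 2002), so what matters is the set of local minimizers. These have been studied mainly by simulation (Rozeboom 1992; Hattori et al.\ 2017; Nguyen and Waller 2022) and, for orthomax criteria, by computational algebra (Fukasaku et al.\ 2025). The usual advice is to use many random starts. For orthogonal rotation there is now a theorem. Zhai et al.\ (2020) conjectured that every local maximizer of the entrywise $L_4$ norm on the orthogonal group is a signed permutation, and this was proved by Boumal (2024) and by Jin (2026). Consequently, for a perfect simple structure with uncorrelated and equally strong factors, every local minimizer of quartimin over orthogonal rotations is correct. The recent theory of oblique rotation (Liu et al.\ 2023; Cui et al.\ 2026) concerns global minimizers, or solutions computed from a consistent initial value. To our knowledge, it has not been determined whether oblique rotation inherits the orthogonal guarantee, or whether random starts can replace it.

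We answer both questions in the negative. The guarantee fails in the very model of Boumal and Jin once there are 20 factors (Proposition \ref{p:sym}). The failure is not confined to one criterion or to that symmetric model (Propositions \ref{p:geo}, \ref{p:gen} and \ref{p:rand}). It can remove half of the factors (Proposition \ref{p:half}), and it can persist through $\exp(c\sqrt m)$ random starts (Proposition \ref{p:flow}). We then prove a positive result: the absolute values in the prenet criterion remove every false minimizer from a neighborhood of the truth whose size is free of the dimension (Proposition \ref{p:prenet}).

Section 2 formulates the rotation problem. Section 3 constructs the minimizers with a spurious general factor and gives an example. Section 4 treats correlated factors, Section 5 random starts, and Section 6 the prenet criterion. Section 7 concludes. The longer proofs are in the Appendix.

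\section{Oblique rotation of a perfect simple structure}
Consider the model $X=\Lambda_0F+\varepsilon$, where the $m$ factors have a positive definite correlation matrix $\Phi_0$. Throughout, $\Lambda_0$ has a perfect simple structure: the variables are partitioned into nonempty clusters $I_1,\dots,I_m$, and a variable $v\in I_i$ has a single nonzero loading $\lambda_v$, on factor $i$.

Write $\Phi_0=T_0^TT_0$, and let $A=\Lambda_0T_0^T$ be the unrotated loading matrix. An oblique rotation is a nonsingular matrix $T$ with unit columns. It gives the loadings $AT^{-T}=\Lambda_0C$, where $C=T_0^TT^{-T}$. With $K=C^{-1}$, the rotated factors are $KF$, and their correlation matrix is $\Phi=T^TT=K\Phi_0K^T$. Thus $C$ ranges over the manifold
\[
\cC=\{C:\ \det C\neq0,\ \diag(C^{-1}\Phi_0C^{-T})=I\}.
\]
We denote the rows of $C$ and $K$ by $c_i^T$ and $k_j^T$. The coordinate vectors are $e_i$, the matrix of ones is $J$, and powers of vectors are taken entrywise. The symbol $\|\cdot\|$ is the Euclidean or the operator norm.

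The quartimin criterion of $\Lambda_0C$ is
\[
Q(C)=\sum_{i=1}^m w_i\,q(c_i),\qquad q(c)=\sum_{j\ne k}c_j^2c_k^2=\|c\|^4-\|c\|_4^4,\qquad w_i=\sum_{v\in I_i}\lambda_v^4 .
\]
We call $w_i$ the \emph{strength} of cluster $i$. The global minimizers are the signed permutation matrices, at which $Q=0$. A local minimizer is \emph{spurious} if it is not global, and \emph{nondegenerate} if its Hessian on $\cC$ is positive definite. Two solutions are \emph{equivalent} if they differ only in the order and signs of their columns.

We use two standard facts and include their proofs.

\begin{lemma}\label{l:compact}
The sublevel sets of $Q$ on $\cC$ are compact.
\end{lemma}
\begin{proof}
Suppose that a sequence of rotations tends to a singular $T$. Along a subsequence, some $\|c_i\|$ diverges and $c_i/\|c_i\|$ tends to a null vector $u$ of $T$. As $T$ has unit columns, $u$ has at least two nonzero entries. Hence $q(u)>0$ and $Q\to\infty$.
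\end{proof}

\begin{lemma}\label{l:second}
Let $f$ be twice continuously differentiable and $W=\nabla f(C)$. A point $C\in\cC$ is stationary if and only if $C^TW=D\Phi$ for a diagonal matrix $D$. It is then a nondegenerate local minimizer if
\[
\cH(X)=\nabla^2f(C)[CX,CX]+\tr(DX\Phi X^T)+2\tr(DX^2\Phi)
\]
is positive for every $X\ne0$ with $\diag(X\Phi)=0$.
\end{lemma}
\begin{proof}
Expand the Lagrangian $f(C(I+X))+\frac12\tr\{D(I+X)^{-1}\Phi(I+X)^{-T}\}$ in $X$. Its linear term is $\tr\{(C^TW-D\Phi)^TX\}$ and its quadratic term is $\cH(X)/2$. The linearized constraint is $\diag(X\Phi)=0$.
\end{proof}

For $f=\sum_iq(c_i)/4$ and $r_i=\|c_i\|^2$, we have
\begin{equation}\label{deriv}
W_{ij}=c_{ij}(r_i-c_{ij}^2),\qquad
\nabla^2f[Y,Y]=\sum_i\Big\{2(c_i^Ty_i)^2+\sum_j(r_i-3c_{ij}^2)y_{ij}^2\Big\}.
\end{equation}
Finally, we measure the distance from the truth by the largest error in a loading or in a factor:
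\[
d(C)=\max\Big\{\max_{i,j}|(C-I)_{ij}|,\ \max_j\|k_j-e_j\|\Big\}.
\]

\section{A spurious general factor}
Let $\Phi_0=I$. For $\sigma>0$, define
\begin{equation}\label{Csigma}
C_\sigma=\alpha\Big(I-\frac{1+\sigma}{m}J\Big),\qquad \alpha=\Big(1+\frac{\sigma^{-2}-1}{m}\Big)^{1/2}.
\end{equation}
Then $C_\sigma\in\cC$ and $\Phi=\alpha^{-2}\{I+(\sigma^{-2}-1)J/m\}$. For $\sigma<1$, this is the correlation matrix of a second-order model with one general factor.

\begin{prop}\label{p:sym}
Let $\Phi_0=I$, $w_1=\dots=w_m$ and $m\ge20$. There is $\sigma\in(0,0.52)$ such that $EC_\sigma E$ is a nondegenerate spurious local minimizer of $Q$ for every diagonal sign matrix $E$. This gives $2^{m-1}$ inequivalent minimizers. As $m\to\infty$, they satisfy
\[
d(C)=O(m^{-1/6}),\qquad \max_{i\ne j}|c_{ij}|\sim m^{-1},\qquad \lambda_{\max}(\Phi)\sim(m/2)^{2/3}.
\]
\end{prop}
\begin{proof}
See Appendix \ref{a:sym}.
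\end{proof}

The mechanism is as follows. Every entry of $C_\sigma$ is close to that of $I$, but one eigenvalue is negative, and it cannot cross zero inside $\cC$. An orthogonal rotation removes such a reflection by concentrating its eigenvector on one coordinate, where it becomes a harmless change of sign. An oblique rotation first shrinks the eigenvalue toward zero. After that, concentrating the eigenvector inflates the loadings and increases the criterion.

\subsection{Geomin and component loss criteria}
Suppose that the clusters have equal sizes and that all $|\lambda_v|=\lambda$. A component loss criterion (Jennrich 2006) is then proportional to $\sum_{i,j}g(c_{ij})$ for an even function $g$. The geomin criterion is proportional to $\sum_i\prod_j(\lambda^2c_{ij}^2+\epsilon)^{1/m}$, where $\epsilon=0.01$ is customary.

\begin{prop}\label{p:geo}
Let $\Phi_0=I$. Consider geomin with $0<\epsilon\le\lambda^2/3$, or a component loss with an even $C^4$ function $g$ such that
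\[
g''(0)\ge4g'(1)>0,\qquad g''(1)\ge-3g'(1).
\]
For all large $m$, the criterion has $2^{m-1}$ inequivalent nondegenerate spurious local minimizers of the form $EC_\sigma E$. They satisfy $d(C)=O(m^{-1/2})$ and $\lambda_{\max}(\Phi)\to t_*^2$, where $t_*^3-t_*^2+t_*=g''(0)/g'(1)$. For geomin, this ratio is $1+\lambda^2/\epsilon$.
\end{prop}
\begin{proof}
See Appendix \ref{a:geo}.
\end{proof}

\subsection{Illustrative example}
Take 20 uncorrelated factors and clusters of equal size, with all nonzero loadings equal to $0.8$. Equation (\ref{statq}) in the Appendix gives $\sigma\approx0.514$, and the quartimin solution is shown below.
\begin{center}
\begin{tabular}{lrrrr}
\hline
 & main loadings & cross-loadings & correlations & $\lambda_{\max}(\Phi)$\\
\hline
truth & 0.800 & 0.000 & 0.000 & 1.00\\
local minimizer & 0.789 & $-0.065$ & 0.122 & 3.32\\
\hline
\end{tabular}
\end{center}
The two solutions fit equally well. If loadings below $0.1$ are suppressed, they also display the same pattern. Yet the second one suggests a general factor.

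\section{Local minima with correlated factors}
\subsection{Second-order factor models}
Exact symmetry is not needed. Let $D_w=\diag(w_1,\dots,w_m)$ and $G=D_w^{1/4}\Phi_0D_w^{1/4}$.

\begin{prop}\label{p:gen}
For every $\rho\ge0$ there is an integer $n_0$ with the following property. Suppose that $G\succeq\kappa I$ for some $\kappa>0$, and that some principal submatrix $G_S$ of order $n_0$ satisfies $G_S\preceq\kappa(1.002\,I+\rho J)$. Then $Q$ has a spurious local minimizer.
\end{prop}
\begin{proof}
See Appendix \ref{a:gen}.
\end{proof}

Apart from $G\succeq\kappa I$, nothing is required of the remaining factors. This makes the phenomenon typical when there are many factors.

\begin{prop}\label{p:rand}
Let $(w_j,b_j)$, $j=1,2,\dots$, be independent draws from any distribution whose support is a compact subset of $(0,\infty)\times\{b\in\mathbb R^s:\|b\|<1\}$. Let cluster $j$ have strength $w_j$, and let $(\Phi_0)_{jk}=b_j^Tb_k$ for $j\ne k$. Almost surely, $Q$ has a spurious local minimizer for all sufficiently large $m$.
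\end{prop}
\begin{proof}
Put $\psi_j=w_j^{1/2}(1-\|b_j\|^2)$. Then $G$ is the sum of $\diag(\psi_j)$ and the Gram matrix of the vectors $w_j^{1/4}b_j$. Let $\kappa>0$ be the minimum of $\psi$ over the support, attained at $(w_*,b_*)$, and put $\rho=w_*^{1/2}\|b_*\|^2/\kappa$. We have $G\succeq\kappa I$. Almost surely, every neighborhood of $(w_*,b_*)$ eventually contains $n_0$ draws. For a small enough neighborhood, their submatrix is within $0.002\kappa$ of $\kappa(I+\rho J)$, so Proposition \ref{p:gen} applies.
\end{proof}

\subsection{Loss of half of the factors}
The minimizers of Section 3 still assign each variable to the correct cluster. Weak correlations suffice to produce a much worse solution.

\begin{prop}\label{p:half}
There are absolute constants $\epsilon_0,L>0$ such that the following holds for $0<\epsilon\le\epsilon_0$ and $n\ge L\epsilon^{-4}$. Let $H$ be an $n\times n$ orthogonal matrix with entries $\pm n^{-1/2}$, let $m=2n$, let the strengths be equal, and let
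\[
\Phi_0=\begin{pmatrix}I&\epsilon H^T\\ \epsilon H&I\end{pmatrix}.
\]
Then $Q$ has a nondegenerate spurious local minimizer at which each of the last $n$ true factors has absolute correlation at most $n^{-1/2}$ with every rotated factor.
\end{prop}
\begin{proof}
See Appendix \ref{a:half}.
\end{proof}

Such an $H$ exists whenever $n$ is a power of two. We may therefore take $\|\Phi_0-I\|=O(m^{-1/4})$, with every true correlation of order $m^{-3/4}$ or zero.

\begin{remark}
Each minimizer obtained so far lies in a relatively compact open set of rotations on whose boundary the criterion is strictly larger. This property, and the gap to the value at the truth, survive small changes of $A$. For fixed $m$, spurious minimizers thus persist under small cross-loadings. They also exist with probability tending to one when $AA^T$ is estimated consistently.
\end{remark}

\section{Random starts}
The gradient projection algorithm of Jennrich (2002) moves $T$ along the negative gradient of the criterion, projected onto the tangent space of the matrices with unit columns. We study its continuous-time form, called the gradient flow below. The initial value is a uniformly distributed orthogonal matrix, as is usual for random starts. By Lemma \ref{l:compact}, the flow exists for all time.

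\begin{prop}\label{p:flow}
There are absolute constants $c,m_0>0$ such that the following holds for $m\ge m_0$ and every $\Phi_0$. Suppose that $w_1\ge m^2\sum_{i\ge2}w_i$. With probability at least $1-\exp(-c\sqrt m)$, the gradient flow of $Q$ satisfies $\max_j|c_{1j}|<0.1$ from some time onward.
\end{prop}
\begin{proof}
See Appendix \ref{a:flow}.
\end{proof}

On this event, every rotated loading of a variable in the strongest cluster is below one tenth of that variable's true loading in absolute value. The dominant factor disappears from the pattern. Moreover, all of $N$ independent starts fail with probability at least $1-N\exp(-c\sqrt m)$.

\section{Comparison with the prenet criterion}
Used as a rotation criterion, the prenet penalty of Hirose and Terada (2016) is
\[
P_\gamma(C)=\sum_{i=1}^m\sum_{v\in I_i}\sum_{j<k}\Big\{\gamma\lambda_v^2|c_{ij}c_{ik}|+\frac{1-\gamma}2\lambda_v^4c_{ij}^2c_{ik}^2\Big\}.
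\]
Since $P_0=Q/4$, Proposition \ref{p:sym} shows that for $\gamma=0$ there are spurious minimizers with $d(C)\to0$. Every fixed $\gamma>0$ excludes this.

\begin{prop}\label{p:prenet}
There is an absolute constant $c_0>0$ such that the following holds for every $m$, every $\Phi_0$ and every perfect simple structure with $|\lambda_v|\le1$. If $\gamma\in(0,1]$ and $C$ is a local minimizer of $P_\gamma$ on $\cC$ with
\[
d(C)\le c_0\sqrt{\gamma/\|\Phi_0\|},
\]
then $C=I$.
\end{prop}
\begin{proof}
See Appendix \ref{a:prenet}.
\end{proof}

\begin{remark}
It is known that a kink at zero can make the truth a sharp local minimizer (Wang et al.\ 2020; Cui et al.\ 2026). That is a first-order property at the truth itself. The neighborhood above contains ill-conditioned matrices whose rows have large $L_1$ norms, and our proof uses negative curvature to exclude minimizers there. The strengths need not be balanced.
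\end{remark}

\section{Concluding remarks}
A perfect simple structure does not make oblique rotation reliable. Quartimin and geomin can create a general factor, and quartimin can also miss true factors, even after very many random starts. The absolute values in the prenet criterion, which were introduced to obtain sparsity, also eliminate the false solutions that lie close to the truth.

The results have limits. Apart from Proposition \ref{p:sym}, the constants in the negative results are large or unspecified, and we do not claim that 20 is the smallest possible number of factors. Proposition \ref{p:flow} concerns a strongly unbalanced model and the continuous flow, and an algorithm with long steps might escape. Proposition \ref{p:prenet} is local, and it concerns rotation rather than the penalized likelihood at a fixed tuning parameter. The probability of failure in balanced models remains to be determined.

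\appendix
\section{Proofs}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\subsection{Proof of Proposition \ref{p:sym}}\label{a:sym}
The first two steps apply both to $f=\sum_iq(c_i)/4$ and to $f=\sum_{i,j}g(c_{ij})$. Put $t=1/\sigma$, $\bar e=(1,\dots,1)^T/\sqrt m$ and $\Pi=I-\bar e\bar e^T$. Then
\[
C_\sigma=\alpha(\Pi-\sigma\bar e\bar e^T),\qquad \Phi=\alpha^{-2}(\Pi+t^2\bar e\bar e^T).
\]
The off-diagonal entries of $C_\sigma$ are $-b$, with $b=\alpha(1+\sigma)/m$, and its diagonal entries are $a=\alpha-b$.

\medskip\noindent\emph{Step 1: stationarity.}
The gradient has a common diagonal entry $W_d$ and a common off-diagonal entry $-W_o$. Put $\nu=(W_d+W_o)/\alpha$. The eigenvalues of $W$ on $\bar e^\perp$ and $\bar e$ are $\alpha\nu$ and $\alpha\nu-mW_o$. Thus $C^TW=D\Phi$ holds with $D=\alpha^4\nu I$ if $mW_o=\alpha\nu(1+t^3)$, that is, if
\begin{equation}\label{stat}
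W_o/b=\nu(t^3-t^2+t).
\end{equation}

\noindent\emph{Step 2: decomposition of the Hessian.}
The tangent space $\{X:\diag(X\Phi)=0\}$ is the direct sum of the following subspaces:
\begin{enumerate}
\item[(i)] symmetric matrices with zero diagonal and zero row sums;
\item[(ii)] skew-symmetric matrices with zero row sums;
\item[(iii)] multiples of $\Pi-(m-1)\sigma^2\bar e\bar e^T$;
\item[(iv)] the span of the tangent matrices $\xi z\bar e^T+t\eta\,\bar ez^T+\zeta\,\Pi\diag(z)\Pi$ with $z\perp\bar e$.
\end{enumerate}
Their dimensions are $m(m-3)/2$, $(m-1)(m-2)/2$, $1$ and $2(m-1)$. They are the isotypic components under simultaneous permutation of rows and columns, and (iv) consists of two copies of the standard representation. Since $\cH$ is invariant, Schur's lemma shows that they are $\cH$-orthogonal, and that on (iv) it suffices to consider a single unit vector $z$.

Let $f_o$ be the second derivative of $f$ with respect to an off-diagonal entry. On (i) and (ii), we have $CX=\alpha X$, and respectively
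\begin{equation}\label{H12}
\cH=\alpha^2(f_o+3\nu)\|X\|_F^2,\qquad \cH=\alpha^2(f_o-\nu)\|X\|_F^2 .
\end{equation}
For the generator of (iii), $Y=CX$ has $0<y_{ii}\le\alpha(1+\sigma^3)$, and
\begin{equation}\label{H3}
\cH=\nabla^2f[Y,Y]+3\alpha^2\nu\{m-1+(m-1)^2\sigma^2\}.
\end{equation}
For (iv), the matrix $\Pi\diag(z)\Pi$ has diagonal $(1-2/m)z$ and squared Frobenius norm $1-2/m$. Put
\[
h=t^2\xi+t\eta,\qquad u=h-\xi+\eta,\qquad\theta=\xi+\eta .
\]
Tangency means $\zeta(1-2/m)=-h/\sqrt m$. For $Y=CX$, it follows that
\[
y_{ii}=-\frac{\alpha uz_i}{\sqrt m},\qquad \sum_jy_{ij}=\alpha\sqrt m\,\xi z_i,\qquad
\|Y\|_F^2=\alpha^2\Big(\xi^2+\eta^2+\frac{h^2}{m-2}\Big).
\]
The two trace terms of $\cH$ add up to $\alpha^2\nu\{t^2(\xi^2+\eta^2)+2(t+t^3)\xi\eta+3h^2/(m-2)\}$. By (\ref{stat}),
\begin{equation}\label{H4}
\frac{\cH}{\alpha^2}=\frac{\nabla^2f[Y,Y]}{\alpha^2}-\frac{W_o}{b}(\xi^2+\eta^2)+\nu(t+t^3)\theta^2+\frac{3\nu h^2}{m-2}.
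\end{equation}

\noindent\emph{Step 3: a stationary point of quartimin.}
Let $x=b/a=(1+\sigma)/(m-1-\sigma)$ and $r=a^2+(m-1)b^2$. From (\ref{deriv}), $W_o/b=r-b^2$, $f_o=r-3b^2\ge a^2$ and $\nu=a^2x\{1+(m-2)x\}$. Equation (\ref{stat}) becomes
\begin{equation}\label{statq}
1+\frac{1-x}{x+(m-2)x^2}=t^3-t^2+t .
\end{equation}
At $t=1.94$, the right side is below $5.48$. The left side exceeds $5.52$ for $m=20$ and increases with $m$. It stays bounded as $t\to\infty$, so there is a root $t>1.94$. At this root,
\[
x\le0.082,\qquad mx\le1.64,\qquad 2mx^2\le0.27,\qquad(1+\sigma^3)^2\le1.3 .
\]

\noindent\emph{Step 4: positivity.}
Both expressions in (\ref{H12}) are positive, because $0<\nu<a^2$. In direction (iii), let $\dot a=y_{11}$ and $\dot b=-y_{12}$. Then
\[
\nabla^2f[Y,Y]=m(m-1)\{b^2\dot a^2+4ab\dot a\dot b+a^2\dot b^2+3(m-2)b^2\dot b^2\}\ge-3m(m-1)b^2\dot a^2 .
\]
Hence (\ref{H3}) is at least $3\alpha^2(m-1)(\nu-1.3mb^2)$, and $\nu-1.3mb^2=a^2x(1-2x-0.3mx)>0$.

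On (iv), formula (\ref{deriv}) gives
\[
\frac{\nabla^2f[Y,Y]}{\alpha^2}=\frac{2\alpha^2}m\{u+(1+\sigma)\xi\}^2+f_o\Big(\xi^2+\eta^2+\frac{h^2}{m-2}\Big)-\frac{3(a^2-b^2)}mu^2 .
\]
Also, $m\nu/a^2=(1+\sigma)(1+x)\{2+\sigma-(1-\sigma)x\}\ge(1+\sigma)(2+\sigma)$. By (\ref{H4}),
\[
\frac{m\cH}{\alpha^2a^2}\ge(1+\sigma)(2+\sigma)(t+t^3)\theta^2-0.27(\xi^2+\eta^2)+2\{u+(1+\sigma)\xi\}^2+h^2-3u^2 .
\]
Substitute $\eta=\theta-\xi$, $h=u+2\xi-\theta$ and $u=(1+t)\{(t-2)\xi+\theta\}$. The right side becomes $A_1\xi^2+2A_2\xi\theta+A_3\theta^2$, where
\begin{align*}
A_1&=8t^2-4t-14.54-4\sigma+2\sigma^2,\\
A_2&=-t^2+5t+6.27+2\sigma,\\
A_3&=2t^3+3t^2+t+1.73+\sigma .
\end{align*}
For $t\ge1.94$, $A_1$ and $A_3$ are increasing, with $A_1>6.2$ and $A_3>30$, while $A_2<13.6$. Thus $A_1A_3>A_2^2$ if $A_2\ge0$. If $A_2<0$, then $t>5$ and $|A_2|<t^2<\min(A_1,A_3)$. The form is positive definite in both cases, and Lemma \ref{l:second} applies.

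\medskip\noindent\emph{Step 5: counting and asymptotics.}
The minimizer is spurious because $Q(C_\sigma)>0$. The map $C\mapsto ECE$ preserves $\cC$ and $Q$, and it produces $2^{m-1}$ distinct matrices. They are inequivalent, since the entry of largest modulus in each column is the positive diagonal entry. The left side of (\ref{statq}) is of order $m$, so $\sigma\to0$ and $mx\to1$. Therefore $t^3\sim m/2$. The remaining claims follow from (\ref{Csigma}) and $K=\alpha^{-1}\{I-(1+t)J/m\}$. \qed

\subsection{Proof of Proposition \ref{p:geo}}\label{a:geo}
For a component loss, $W_o=g'(b)$, $f_o=g''(b)$ and $\nu=\{g'(a)+g'(b)\}/\alpha$. As $m\to\infty$, equation (\ref{stat}) tends, locally uniformly in $t>0$, to $g''(0)=g'(1)(t^3-t^2+t)$. The cubic is strictly increasing, so (\ref{stat}) has roots tending to $t_*$. The assumption on $g$ gives $t_*>1.7$, and hence $k=t_*^2-t_*>1$.

Both expressions in (\ref{H12}) are positive for large $m$. In (\ref{H3}), the first term is at least $-O(m)$ and the second is of order $m^2$. On (iv),
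\[
\frac{\nabla^2f[Y,Y]}{\alpha^2}=g''(b)\Big(\xi^2+\eta^2+\frac{h^2}{m-2}\Big)+\frac{g''(a)-g''(b)}m u^2 .
\]
Since $g''(b)-g'(b)/b=O(m^{-2})$, formula (\ref{H4}) equals $\nu(t+t^3)\theta^2+R_m(\xi,\theta)/m$, where the quadratic forms $R_m$ converge to
\[
\{g''(0)+3g'(1)\}h^2+\{g''(1)-g''(0)\}u^2 .
\]
At $(\xi,\theta)=(1,0)$ we have $h=k$ and $u=k-2$, so the limit is at least $4(k-1)\{g''(0)+3g'(1)\}>0$. Thus $\cH$ is positive on (iv) for large $m$. The minimizer is spurious, because
\[
f(C_\sigma)-f(I)\to g'(1)\Big(\frac{t_*^2-1}2-1-\frac1{t_*}\Big)+\frac{g''(0)}2\Big(1+\frac1{t_*}\Big)^2>0 .
\]
The count and the asymptotics follow as in Step 5.

For geomin, take $g(c)=\log(\lambda^2c^2+\epsilon)$, which satisfies the assumptions. The criterion is $\sum_i\exp(f_i/m)$ with $f_i=\sum_jg(c_{ij})$. All $f_i$ are equal at $C_\sigma$. Up to a common positive factor, the gradient there is $\nabla f$, and the Hessian is $\nabla^2f$ plus a positive semidefinite form. Lemma \ref{l:second} applies again. The $f_i$ are also equal at $I$, so the comparison of values carries over. \qed

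\subsection{Proof of Proposition \ref{p:gen}}\label{a:gen}
For nonsingular $B$, define
\[
F_G(B)=\sum_i\sum_{j\ne k}b_{ij}^2b_{ik}^2s_js_k,\qquad s_j=(B^{-1}GB^{-T})_{jj}.
\]
This function is invariant under rescaling the columns of $B$. It is monotone and homogeneous of degree two in $G$, and $Q(C)=F_G(D_w^{1/4}C)$. Rescaling the columns of $D_w^{1/4}C$ identifies the points of $\cC$ that have a positive diagonal with the nonsingular matrices $B=I-E$, where $\diag(E)=0$. Put $\chi_j=\|Ee_j\|^2$ and
\[
U=\Big\{B:\ \det B<0,\ \sum_j\chi_j^2<0.01\Big\}.
\]

\noindent\emph{Step 1: if $\det B<0$ and $\sum_j\chi_j^2=0.01$, then $F_I(B)>2.02$.}
Suppose otherwise, and let $s_j$ refer to $G=I$. Keeping only the terms that contain a diagonal entry, we get
\begin{equation}\label{cheap}
\sum_{i,j}E_{ij}^2s_is_j\le1.01 .
\end{equation}
Row $j$ of $B^{-1}$ and column $j$ of $B$ have inner product one, so $s_j\ge(1+\chi_j)^{-1}\ge1/1.1$. Hence $\Delta=\|E\|_F^2-1\le0.223$.

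Since $\det B<0$, there are a unit vector $u$ and $\sigma>0$ with $Bu=-\sigma u$. Write $E=(1+\sigma)uu^T+E'$, where $E'u=0$. Then $1+\Delta=(1+\sigma)^2+\|E'\|_F^2$, so $2\sigma\le\Delta$ and $\|E'\|_F^2\le\Delta$. Moreover, $s_j\ge(B^{-1}u)_j^2=u_j^2/\sigma^2$, and (\ref{cheap}) gives $\sum_j\chi_js_j\le1.111$. Therefore
\[
N=(1+\sigma)^2\sum_j\chi_ju_j^2\le1.223\times1.111\,\sigma^2\le0.34\Delta^2 .
\]
Multiply $\chi_j\le2(1+\sigma)^2u_j^2+2\|E'e_j\|^2$ by $\chi_j$ and sum over $j$. This gives $0.01\le0.68\Delta^2+0.2\Delta$, so $\Delta\ge0.04$.

Row $i$ of $E$ has squared norm $(1+\sigma)^2u_i^2+\|e_i^TE'\|^2$. Using $s_is_j\ge1-\chi_i-\chi_j$, we obtain
\[
\sum_{i,j}E_{ij}^2s_is_j\ge1+\Delta-0.01-N-0.1\Delta\ge0.99+0.82\Delta>1.01,
\]
which contradicts (\ref{cheap}).

\medskip\noindent\emph{Step 2: some point of $U$ has $F_G<2.02\kappa^2$.}
Let $n_0=k+k^2$ and $\sigma=k^{-1/3}$. Let $u\in\mathbb R^{n_0}$ be the indicator of the first $k$ coordinates. Let $v$ equal $(1+\sigma)/k$ on these coordinates and $-k^{-2}$ on the others. The matrix $\tilde B=I-uv^T$ has determinant $-\sigma$ and inverse $I-uv^T/\sigma$.

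We evaluate $F_{I+\rho J}(\tilde B)$ as $k\to\infty$. For $j\le k$, the entries of $e_j-v/\sigma$ sum to zero, so $s_j=\|e_j-v/\sigma\|^2\to1$. For $j>k$, $s_j=1+\rho$. Each of the first $k$ rows contributes $(2+o(1))/k$, and the other rows contribute zero. Fix $k$ so large that the total is below $2.01$ and that, after rescaling to a unit diagonal, $\sum_j\chi_j^2=O(1/k)$ is below $0.01$. Place this block on $S$ and the identity elsewhere. The resulting point of $U$ has $F_G=F_{G_S}(\tilde B)\le1.002^2\times2.01\kappa^2<2.02\kappa^2$.

\medskip\noindent\emph{Step 3.}
The open set $V=U\cap\{Q<2.02\kappa^2\}$ is nonempty, and its closure in $\cC$ is compact by Lemma \ref{l:compact}. A limit point has a positive diagonal, since the bound on $\chi_j$ would otherwise force a zero column. Its determinant is negative. By Step 1 and $F_G\ge\kappa^2F_I$, we have $Q\ge2.02\kappa^2$ on the boundary of $V$. The minimum of $Q$ over the closure is therefore attained in $V$. It is positive, because the only zero of $Q$ with a positive diagonal is $I$, which is not in $U$. \qed

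\subsection{Proof of Proposition \ref{p:half}}\label{a:half}
Take $w_i=1$ and $f=Q/4$. Let $G_2$ be the $2\times2$ correlation matrix with off-diagonal entry $\epsilon$. Consider
\[
C=\begin{pmatrix}aI&bI\\ cH&dH\end{pmatrix},\qquad C_2=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad u=(a,b)^T,\quad v=(c,d)^T .
\]
Then $\Phi=\Phi_2\otimes I$ with $\Phi_2=C_2^{-1}G_2C_2^{-T}$. By (\ref{deriv}), $C^TW=(C_2^T\nabla f_2)\otimes I$, where
\[
4f_2(C_2)=q(u)+\|v\|^4-\|v\|_4^4/n .
\]
A stationary point of $f_2$ under $\diag\Phi_2=I$ thus gives a stationary point of $f$, with $D=D_2\otimes I$.

Near $C_2=I$, use $(b,c)$ as coordinates and treat $1/n$ as a real parameter. The equation $G_2=C_2\Phi_2C_2^T$ shows that $\phi=(\Phi_2)_{12}$ equals $\epsilon-b-c$ to first order, and that $\|v\|^2=1-2cd\phi$. At $1/n=0$,
\[
4f_2=1+2b^2+4bc+4c^2-4c\epsilon+O(\|(b,c,\epsilon)\|^3).
\]
When $\epsilon=0$, the point $C_2=I$ is stationary for every $n$. The implicit function theorem therefore gives a stationary point with $b=-\epsilon\{1+O(\epsilon+1/n)\}$. Put $M=\|u\|^2uu^T+\|v\|^2vv^T$. The second column of the stationarity equation is
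\begin{equation}\label{col2}
Me_2-D_2\Phi_2e_2=b^3u+O(1/n).
\end{equation}

Let $X^{kl}$ be the $2\times2$ submatrix of $X$ with rows $k,n+k$ and columns $l,n+l$. Tangency restricts only the blocks $X^{kk}$. In (\ref{deriv}), for the last $n$ rows, discard the nonnegative terms $2(c_i^Ty_i)^2$, and bound the sum of the terms $3c_{ij}^2y_{ij}^2$ by $O(\|X\|_F^2/n)$. Since $H$ is orthogonal, what remains of $\cH$ splits into one form for each $X^{kk}$ and one for each pair $(Y,Z)=(X^{kl},X^{lk})$ with $k<l$.

At $(\epsilon,1/n)=(0,0)$, we have $M=\Phi_2=I$ and $D_2=\diag(0,1)$. There a tangent block $X^{kk}$ has zero diagonal, and its form is $x_{12}^2+2x_{12}x_{21}+2x_{21}^2$. It stays uniformly positive definite nearby. The form for a pair is
\[
\cH_2(Y,Z)=\sum_{R=Y,Z}\{\tr(R^TMR)+\tr(D_2R\Phi_2R^T)\}+2\tr\{D_2(YZ+ZY)\Phi_2\}.
\]
At $(0,0)$, it equals
\[
y_{11}^2+z_{11}^2+(y_{12}+z_{21})^2+z_{21}^2+(z_{12}+y_{21})^2+y_{21}^2+2(y_{22}+z_{22})^2 .
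\]
Its kernel is spanned by $N=(e_2e_2^T,-e_2e_2^T)$, so nearby $\cH_2$ is uniformly positive definite on $N^\perp$. By expansion and (\ref{col2}), the associated bilinear form between $N$ and $(Y,Z)$ is
\[
(Me_2-D_2\Phi_2e_2)^T(Y-Z)e_2=b^3u^T(Y-Z)e_2+O(\|Y-Z\|/n).
\]
In particular, $\cH_2(N)=2b^4+O(1/n)$. For $R\perp N$ and an absolute constant $c_1>0$,
\[
\cH_2(sN+R)\ge2b^4s^2-O(|b|^3|s|\,\|R\|)+c_1\|R\|^2-O\{(s^2+\|R\|^2)/n\}.
\]
Summing over the blocks, we find for small $\epsilon$ that $\cH(X)\ge\{c_2\epsilon^4-O(1/n)\}\|X\|_F^2$, with an absolute $c_2>0$. This is positive when $L$ is large. The minimizer is spurious because $Q(C)>0$.

Finally, the correlations between true and rotated factors form the matrix $C\Phi=\diag(I,H)(C_2\Phi_2\otimes I)$. The entries of $C_2\Phi_2$ are themselves correlations. Hence the last $n$ rows have entries of modulus at most $n^{-1/2}$. \qed

\subsection{Proof of Proposition \ref{p:flow}}\label{a:flow}
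Normalize $w_1=1$. Let $a_i=T_0e_i$, a unit vector, so that $c_i=T^{-1}a_i$. With $g_i=\|c_i\|^2c_i-c_i^3$, the flow of $Q/4$ is
\[
\frac{dT}{ds}=\sum_iw_i\{T^{-T}g_ic_i^T-T\diag(g_ic_i^T)\}.
\]
Write $c=c_1=\sqrt r\,z$ with $\|z\|=1$. Since $a_1=Tc$ and $T$ has unit columns,
\begin{equation}\label{l1}
\|c\|_1\ge1 .
\end{equation}
In particular $r\ge1/m$, so the new time $\theta$ defined by $d\theta=r^2ds$ runs to infinity. Primes denote derivatives in $\theta$. With $\Delta=\diag(z^2-z^4)\succeq0$,
\begin{equation}\label{flow}
T'=T^{-T}(z-z^3)z^T-T\Delta+\Xi,\qquad\|\Xi\|\le m^{-2}r^{-2}\|T^{-1}\|^5 .
\end{equation}

Let $\Theta=10\sqrt m$ and $\delta=\kappa m^{-1/4}$, where $\kappa$ is a small absolute constant. The constants in $O(\cdot)$ below do not depend on $\kappa$, and $m$ is large in terms of $\kappa$. The vector $z(0)$ is uniform on the sphere, so $E\|z(0)\|_6\le(15/m^2)^{1/6}$. A 1-Lipschitz function on the sphere exceeds its mean by $x$ with probability at most $2\exp(-c_1mx^2)$, for an absolute $c_1>0$ (Ledoux 2001). Hence $\|z(0)\|_6\le\delta/2$ with the probability stated in the proposition. We work on this event.

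\medskip\noindent\emph{Step 1: a bootstrap.}
We claim that on $[0,\Theta]$,
\begin{equation}\label{boot}
\|z\|_6\le\delta,\qquad 1/r\le4\Theta,\qquad\Phi\succeq I/2,\qquad y^T\Phi y\le2\|y\|^2\ \text{ for }y\perp z .
\end{equation}
These inequalities are strict at $\theta=0$. It suffices to assume them on an initial subinterval and prove that they are strict there. On such an interval, $r\le2$, $\|\Delta\|\le\delta^2$, $\|z^3\|\le\delta^3$, $\|\Delta z\|\le\delta^3$, and $\|\Xi\|=O(1/m)\le\delta^3$.

Let $k=T^Ta_1=\Phi c$. Since $k^Tc=1$, we can write $\sqrt r\,k=z+v$ with $v\perp z$ and $v(0)=0$. Equivalently, $\Phi^{-1}z=rz-\Phi^{-1}v$. From (\ref{flow}) and $c'=-T^{-1}T'c$,
\begin{align}
c'/\sqrt r&=-rz+\Phi^{-1}v+O(\delta^3),\label{cprime}\\
k'&=(1-\|z\|_4^4)c-\Delta k+\Xi^Ta_1.\label{kprime}
\end{align}
The component of (\ref{cprime}) orthogonal to $z$ is $z'$. Its component along $z$ is
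\[
(\log\sqrt r)'=-r-v^T\Phi^{-1}v+O(\delta^3)\le O(\delta^3).
\]
Differentiating $v=\sqrt r\,k-z$ gives
\[
v^Tv'=(\log\sqrt r)'\|v\|^2-v^T\Delta v-v^T\Phi^{-1}v+O(\delta^3)\|v\| .
\]
By the Cauchy--Schwarz inequality and (\ref{boot}), $v^T\Phi^{-1}v\ge\|v\|^2/2$. Thus $v^Tv'\le-\|v\|^2/4+O(\delta^3)\|v\|$, and so
\[
\|v\|=O(\delta^3),\qquad\|z'\|=O(\delta^3).
\]
It follows that $\|z\|_6\le\delta/2+O(\Theta\delta^3)=\delta\{1/2+O(\kappa^2)\}<\delta$.

Next, $\|k\|^2=(1+\|v\|^2)/r\le5\Theta$. By (\ref{kprime}),
\begin{equation}\label{growth}
(\|k\|^2)'=2+O(\kappa^2)\in[3/2,3].
\end{equation}
Hence $1/r\le1+3\Theta<4\Theta$.

Finally, put $b=z-z^3/2$. We have $\|T\|^2=\|\Phi\|\le2+z^T\Phi z=2+1/r=O(\sqrt m)$. By (\ref{flow}),
\[
\Phi'=2bb^T-\Delta\Phi-\Phi\Delta+O(m^{-3/4}).
\]
Fix $\theta$ and let $S_u=\exp(-\int_u^\theta\Delta)$, a diagonal matrix with entries in $[e^{-10\kappa^2},1]$. Then
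\[
\Phi(\theta)=S_0^2+2\int_0^\theta S_ub(u)b(u)^TS_u\,du+O(m^{-1/4}),
\]
which gives $\Phi(\theta)\succ I/2$. The derivative of $S_uz(u)$ in $u$ is $S_u(\Delta z+z')=O(\delta^3)$, so $\|S_ub(u)-z(\theta)\|=O(\Theta\delta^3)$. For a unit vector $y\perp z(\theta)$, therefore,
\[
y^T\Phi(\theta)y\le1+O(\Theta^3\delta^6)+O(m^{-1/4})=1+O(\kappa^6)+O(m^{-1/4})<2 .
\]
This proves (\ref{boot}).

\medskip\noindent\emph{Step 2: the flow is trapped.}
By (\ref{growth}), $r\le1/\Theta$ at time $\Theta$. At that time $\|c\|_\infty<0.1$, and $q(c_i)\le4$ for all $i$. Hence
\[
Q\le\frac1{100m}+\frac4{m^2}<\frac{0.016}m .
\]
Suppose that $\|c\|_\infty=0.1$ at a later time. By (\ref{l1}), the squares of the other coordinates sum to at least $0.81/m$. Then $Q\ge q(c)\ge0.0162/m$, which is impossible because $Q$ does not increase along the flow. \qed

\subsection{Proof of Proposition \ref{p:prenet}}\label{a:prenet}
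Put $\kappa=\|\Phi_0\|\ge1$, $\delta=c_0\sqrt{\gamma/\kappa}$ and $\delta_1=\delta\sqrt\kappa$. All implied constants are absolute. Each term of $P=P_\gamma(C)$ is a multiple of $|c_{lj}c_{lk}|^e$ with $e\in\{1,2\}$. Write $P=P^{(1)}+P^{(2)}$ accordingly. A term with $e=2$ is at most $|c_{lj}c_{lk}|/\gamma$ times its partner with $e=1$. Thus $P^{(2)}\le2\delta P^{(1)}/\gamma$, and the terms of $P^{(2)}$ without a diagonal entry sum to at most $\delta^2P^{(1)}/\gamma$.

For each $i$, let $C_i(\zeta)$ be obtained from $C$ by multiplying the off-diagonal entries of row $i$ and column $i$ by $\sqrt\zeta$. Let $k_j(\zeta)^T$ be the rows of its inverse, and put
\[
\ell_{ij}(\zeta)=\tfrac12\log\{k_j(\zeta)^T\Phi_0k_j(\zeta)\}.
\]
Multiplying column $j$ by $\exp\ell_{ij}$ for every $j$ returns the curve to $\cC$. Let $F_i(\zeta)$ be the criterion along this normalized curve. Zero entries remain zero, so $F_i$ is smooth near $\zeta=1$. All derivatives below are taken at $\zeta=1$, where $F_i'=0$ and $F_i''\ge0$.

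\medskip\noindent\emph{Step 1: the normalization.}
Put $\omega_i=c_{ii}K_{ii}-1=O(\delta)$, $\varphi=\{1-\omega_i(\zeta-1)\}^{-1}$ and $\tilde k_i=k_i-K_{ii}e_i$, so that $\|\tilde k_i\|\le\delta$. The Sherman--Morrison formula gives
\begin{align*}
k_i(\zeta)&=\varphi\,(K_{ii}e_i+\sqrt\zeta\,\tilde k_i),\\
k_j(\zeta)&=k_j+K_{ji}\{(\sqrt\zeta\varphi-1)e_i+c_{ii}(\zeta-1)\varphi\,\tilde k_i\}\qquad(j\ne i).
\end{align*}
Hence $k_i'$ and $k_i''$ are $O(\delta)$. For $j\ne i$, we have $\|k_j'\|=O(|K_{ji}|)$ and $k_j''=2\omega_ik_j'+O(|K_{ji}|)e_i$. Let $z_j=\Phi_0k_j$, so that $\|z_j\|\le\sqrt\kappa$. Then
\[
\ell_{ij}'=z_j^Tk_j',\qquad\ell_{ij}''\le z_j^Tk_j''+\kappa\|k_j'\|^2 .
\]
Now $\sum_{i\ne j}K_{ji}^2\le\delta^2$ and $\sum_{i\ne j}|K_{ji}(z_j)_i|\le\delta_1$. For every $j$, it follows that
\begin{equation}\label{ell}
\sum_i(\ell_{ij}')^2=O(\delta_1^2),\qquad\sum_i(\ell_{ij}''-2\omega_i\ell_{ij}')\le O(\delta_1).
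\end{equation}

\noindent\emph{Step 2: the summed curvature.}
Consider a term with value $\pi$, exponent $e$, row $l$ and columns $j,k$. Along curve $i$ it equals $\pi\zeta^{p_i}\exp L_i(\zeta)$. Here $L_i=e(\ell_{ij}+\ell_{ik})$, and $p_i$ is $e/2$ times the number of its two entries that are multiplied by $\sqrt\zeta$. Only $i\in\{l,j,k\}$ can have $p_i\neq0$, and $\sum_ip_i\le4$. Since $F_i'=0$,
\begin{align*}
0&\le\sum_i(F_i''-2\omega_iF_i')\\
&=\sum_{\rm terms}\pi\sum_i\big\{p_i^2-p_i+2p_i(L_i'-\omega_i)+(L_i')^2+L_i''-2\omega_iL_i'\big\}\\
&\le\sum_{\rm terms}\pi\sum_i(p_i^2-p_i)+O(\delta_1)P,
\end{align*}
where the last step uses (\ref{ell}).

If the term contains a diagonal entry, its nonzero $p_i$ are $e/2,e/2$. Otherwise they are $e,e/2,e/2$. Hence $\sum_i(p_i^2-p_i)=-1/2$ for every term with $e=1$. For $e=2$, the sum is $0$ in the first case and $2$ in the second. We conclude that
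\[
0\le\Big\{-\frac12+\frac{2\delta^2}\gamma+O(\delta_1)\Big(1+\frac{2\delta}\gamma\Big)\Big\}P^{(1)}\le\Big\{-\frac12+O(c_0)\Big\}P^{(1)} .
\]
For small $c_0$, this forces $P^{(1)}=0$. Then $C$ is a signed permutation matrix, and $d(C)<1$ gives $C=I$. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Boumal, N. (2024) Maximizing the 4-norm over orthogonal matrices has a benign landscape. \emph{Race to the Bottom}, online post.

Browne, M. W. (2001) An overview of analytic rotation in exploratory factor analysis. \emph{Multivariate Behavioral Research}, \textbf{36}, 111--150.

Carroll, J. B. (1953) An analytical solution for approximating simple structure in factor analysis. \emph{Psychometrika}, \textbf{18}, 23--38.

Cui, C., Chen, Y., Ouyang, J. and Xu, G. (2026) Beyond vintage rotation: bias-free sparse representation learning with oracle inference. arXiv:2602.22590.

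Fukasaku, R., Yamamoto, M., Kabata, Y., Ikematsu, Y. and Hirose, K. (2025) Algebraic approach for orthomax rotations. arXiv:2504.21288.

Hattori, M., Zhang, G. and Preacher, K. J. (2017) Multiple local solutions and geomin rotation. \emph{Multivariate Behavioral Research}, \textbf{52}, 720--731.

Hirose, K. and Terada, Y. (2016) Simple structure estimation via prenet penalization. arXiv:1607.01145.

Jennrich, R. I. (2002) A simple general method for oblique rotation. \emph{Psychometrika}, \textbf{67}, 7--19.

Jennrich, R. I. (2006) Rotation to simple loadings using component loss functions: the oblique case. \emph{Psychometrika}, \textbf{71}, 173--191.

Jennrich, R. I. and Sampson, P. F. (1966) Rotation for simple loadings. \emph{Psychometrika}, \textbf{31}, 313--323.

Jin, D. (2026) Local maxima of the entrywise $\ell_4$ norm on the orthogonal group. arXiv:2607.12431.

Ledoux, M. (2001) \emph{The Concentration of Measure Phenomenon}. American Mathematical Society.

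Liu, X., Wallin, G., Chen, Y. and Moustaki, I. (2023) Rotation to sparse loadings using $L^p$ losses and related inference problems. \emph{Psychometrika}, \textbf{88}, 527--553.

Nguyen, H. V. and Waller, N. G. (2022) Local minima and factor rotations in exploratory factor analysis. \emph{Psychological Methods}, doi:10.1037/met0000467.

Rozeboom, W. W. (1992) The glory of suboptimal factor rotation: why local minima in analytic optimization of simple structure are more blessing than curse. \emph{Multivariate Behavioral Research}, \textbf{27}, 585--599.

Wang, Y., Wu, S. and Yu, B. (2020) Unique sharp local minimum in $\ell_1$-minimization complete dictionary learning. \emph{Journal of Machine Learning Research}, \textbf{21}.

Yates, A. (1987) \emph{Multivariate Exploratory Data Analysis: A Perspective on Exploratory Factor Analysis}. State University of New York Press.

Zhai, Y., Yang, Z., Liao, Z., Wright, J. and Ma, Y. (2020) Complete dictionary learning via $\ell^4$-norm maximization over the orthogonal group. \emph{Journal of Machine Learning Research}, \textbf{21}(165), 1--68.
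\par}

\end{document}
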